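\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mo}{\dot{\mathcal{M}}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Leray's backward self-similar solutions to the 3D Navier-Stokes equations with profiles of sublinear growth}
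\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the profile $U$ of a backward self-similar solution of the 3D Navier-Stokes equations is constant whenever, for some $p>1$, its $L^p$ norm on the unit ball centered at $y$ is $o(|y|)$. The same holds for a local $B^{-s}_{\infty,\infty}$ norm with $s<2$. The rate $o(|y|)$ is optimal. This contains the unconditional non-existence theorems in Lebesgue, Lorentz and Morrey spaces due to Ne\v{c}as-R\r{u}\v{z}i\v{c}ka-\v{S}ver\'ak, Tsai, Chae-Wolf, Guevara-Phuc, Jiu-Wang-Wei and Zhang-Zhao, and replaces their decay assumptions by sublinear growth. For $p=1$ we reach the same conclusion if the Dirichlet integral grows at most polynomially. No such condition is needed for profiles in uniformly local $L(\log L)^{\alpha}$ with $\alpha>1$.
\end{abstract}

\noindent{\bf MSC(2020):}\quad 35Q30, 35B53, 35C06, 76D05\\
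{\bf Keywords:} Navier-Stokes equations; self-similar solutions; Liouville theorem; Morrey spaces

\section{Introduction}

A viscous incompressible fluid in $\R^3$, with velocity $u$ and pressure $\pi$, is governed by the Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \Div u=0 .
\end{equation}
Leray \cite{Leray} proposed to look for a singularity at a time $T$ among the backward self-similar solutions
\[
u(x,t)=\lambda(t)U(\lambda(t)x),\qquad \pi(x,t)=\lambda(t)^2\Pi(\lambda(t)x),\qquad \lambda(t)=[2a(T-t)]^{-1/2},
\]
where $a>0$. Such a pair solves \eqref{NS} exactly when the profile satisfies
\begin{equation}\label{SNS}
-\Delta U+aU+a\,y\cdot\nabla U+U\cdot\nabla U+\nabla\Pi=0,\qquad \Div U=0\qquad\text{in }\R^3 .
\end{equation}

Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{NRS} proved that $U\equiv0$ if $U\in L^3(\R^3)$. Tsai \cite{Tsai} extended this to $L^p(\R^3)$ with $3<p<\infty$ and to solutions $u$ of finite local energy. He also showed that bounded profiles are constant. Guevara and Phuc \cite{GP} treated certain Lorentz and Morrey spaces. Chae and Wolf \cite{CW} treated $L^{q,\infty}(\R^3)$ for $3/2<q<\infty$, and proved that $U$ is constant if, for some $q>0$,
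\begin{equation}\label{CW}
\|U\|_{L^q(B_y(1))}+\|\curl U\|_{L^2(B_y(1))}=o(|y|^{1/2})\qquad\text{as }|y|\to\infty .
\end{equation}
Here $B_y(r)$ is the ball with center $y$ and radius $r$, and $B(r)=B_0(r)$.

In the scale of Morrey spaces $\Mo^{q,l}(\R^3)$, Jiu, Wang and Wei \cite{JWW} showed that $U\equiv0$ when $2<l\le q<\infty$, and when $l=1$ and $3/2<q<6$. Very recently, Zhang and Zhao \cite{ZZ} covered all $1<l\le q<\infty$, as well as $l=1$ and $3/2<q<\infty$. For $l=1$ and $1\le q\le 3/2$ they obtained the same conclusion under a growth condition on the Dirichlet integral
\[
D(R)=\int_{B(R)}|\nabla U|^2\,dy ,
\]
for instance $\log (2+D(R))=o(R^{3/q-1})$.

Apart from $L^\infty$, all these spaces force $U$ to decay on average. Condition \eqref{CW} allows growth, but only at the rate $o(|y|^{1/2})$, and it involves the vorticity. On the other hand, \eqref{SNS} has non-constant solutions of linear growth. Our first objective is to close this gap with a condition on $U$ alone. Besides Lebesgue norms we use, for $0<s\le3$, the local Besov type quantity
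\begin{equation}\label{besov}
[f]_{s,y}=\sup\Big\{r^{s-3}\Big|\int f(z)\,\psi\Big(\frac{z-y}{r}\Big)dz\Big| :\ 0<r\le1,\ \psi\in C_0^\infty(B(1)),\ \|\psi\|_{C^3}\le1\Big\}.
\end{equation}

\begin{theorem}\label{T1}
Let $U\in W^{1,2}_{\rm loc}(\R^3)$ be a weak solution of \eqref{SNS}. Let either
\[
\fm(y)=\|U\|_{L^p(B_y(1))}\ \text{ with }1<p<\infty,\qquad\text{or}\qquad \fm(y)=[U]_{s,y}\ \text{ with }0<s<2 .
\]
If $\fm(y)=o(|y|)$ as $|y|\to\infty$, then $U$ is constant.

Moreover, there is $\eps_0>0$, depending only on $a$ and on $p$ or $s$, such that $\limsup_{|y|\to\infty}\fm(y)/|y|\le\eps_0$ implies $U(y)=Ay+b$ with a symmetric trace-free matrix $A$ and a vector $b$.
\end{theorem}

\begin{remark}
A field $U=Ay$ with $\operatorname{tr}A=0$ solves \eqref{SNS} if and only if $2aA+A^2$ is symmetric. Symmetric matrices $A\ne0$ show that $o(|y|)$ cannot be replaced by $O(|y|)$ in the first assertion, however small the constant. The solutions
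\[
U(y)=(-ay_1-cy_2,\ cy_1-ay_2,\ 2ay_3),\qquad c\neq0,
\]
have non-zero vorticity, so smallness cannot be dropped from the second assertion.
\end{remark}

\begin{remark}
If $U\in\Mo^{q,l}(\R^3)$ with $l>1$, or with $q>3/2$, then one of the functions $\fm$ is bounded; see Section \ref{S21}. Theorem \ref{T1} therefore contains \cite[Theorems 1.1 and 1.2]{JWW} and \cite[Theorem 1.1]{ZZ}, and with them the results in $L^p$ and $L^{q,\infty}$ quoted above. It also shows that profiles in uniformly local $L^p$ with $p>1$, in $BMO$, or in $B^{-s}_{\infty,\infty}$ with $0<s<2$ are constant. In particular, profiles in the critical spaces $BMO^{-1}$ and $\dot B^{-1}_{\infty,\infty}$ vanish.
\end{remark}

Theorem \ref{T1} follows from an interior estimate and from the next result, which treats the endpoints $p=1$ and $s=2$.

\begin{theorem}\label{T2}
For every $N\ge0$ there is $\eps=\eps(N,a)>0$ with the following property. Let $U\in W^{1,2}_{\rm loc}(\R^3)$ be a weak solution of \eqref{SNS} with $\liminf_{R\to\infty}R^{-N}D(R)<\infty$. Suppose that
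\begin{equation}\label{small}
\limsup_{|y|\to\infty}\frac{\|U\|_{L^1(B_y(1))}}{|y|}\le\eps\qquad\text{or}\qquad \limsup_{|y|\to\infty}\frac{[U]_{2,y}}{|y|}\le\eps .
\end{equation}
Then $U(y)=Ay+b$ with $A$ symmetric and trace-free.
\end{theorem}

The proof has three ingredients. The first concerns the cubic flux in the local energy identity at scale $R$. On a two-dimensional surface, the flux is bounded by the $L^1$ norm of the velocity times a quantity that is quadratic in its $H^1$ norm. Zhang and Zhao \cite{ZZ} used this fact on well chosen spheres centered at the origin; for the selection of good spheres in linear problems, see \cite{BS,AD}. Under \eqref{small}, such a sphere may carry a mass of order $\eps R^3$, which is far too large. We use instead a piecewise constant cut-off function that jumps across many small spheres, each selected separately. Each of them carries a mass $O(\eps R)$, and the jumps are $O(1/R)$. The flux then becomes a small multiple of the energy (Lemma \ref{flux}).

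Second, a growing profile does not determine its pressure through the Riesz transforms, and every gradient of a harmonic function solves \eqref{SNS}, as noted in \cite{Tsai}. In the spirit of Wolf's local pressure projection \cite{Wolf}, we therefore measure the energy modulo harmonic gradients. The resulting quantities obey a differential inequality in $R$ (Proposition \ref{diff}). It improves any polynomial bound to
\[
\|U-Ay-b\|_{H^1(B(R))}=O(R^{3/4}).
\]
Third, we conclude with the maximum principle for the head pressure introduced in \cite{NRS,Tsai}. Tsai's version assumes the pointwise bound $|U(y)|\le c|y|$ at infinity with $c<a$, and we use an integral form of it (Lemma \ref{head}).

Our last theorem weakens the restriction on $D(R)$ at the endpoint $p=1$, and removes it in classes that differ from $L^1$ by a logarithm.

\begin{theorem}\label{T3}
Let $U\in W^{1,2}_{\rm loc}(\R^3)$ be a weak solution of \eqref{SNS}, and let $0\le\vartheta<1$.
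\begin{enumerate}[(1)]
\item If $\|U\|_{L^1(B_y(1))}=O(|y|^{\vartheta})$, then either $U$ is constant, or there is $c>0$ such that $D(R)\ge\exp(cR^{1-\vartheta})$ for all large $R$.
\item If $\alpha>1$, $\vartheta<1-1/\alpha$ and
\[
\int_{B_y(1)}|U|\log^\alpha(e+|U|)\,dz=O(|y|^\vartheta),
\]
then $U$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{T1} holds for $p=1$. In particular, the question left open in \cite{ZZ}, whether every profile in $\Mo^{q,1}(\R^3)$ with $1\le q\le3/2$ vanishes, is not settled here. Part (1) with $\vartheta=0$ extends the conditional result of \cite{ZZ} from $\Mo^{3/2,1}$ to uniformly local $L^1$. In the smaller spaces $\Mo^{q,1}$ with $q<3/2$, the lower bound for $D(R)$ in \cite{ZZ} is stronger than ours. By part (2), a counterexample cannot lie in uniformly local $L(\log L)^\alpha$ for any $\alpha>1$.
\end{remark}

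Section 2 collects notation, estimates for the pressure and interpolation inequalities. Theorem \ref{T2} is proved in Section 3. In Section 4 we establish the interior estimate and deduce Theorems \ref{T1} and \ref{T3}.

\section{Function spaces and some known facts}

\subsection{Function spaces}\label{S21}

We sum over repeated indices and write $\|f\|_{H^1(\Omega)}^2=\int_\Omega(|f|^2+|\nabla f|^2)$. The Riesz transforms are denoted by $\cR_i$. The value of the constant $C$ may change from line to line. For $1\le l\le q<\infty$, the Morrey norm is
\[
\|f\|_{\Mo^{q,l}(\R^3)}=\sup_{y\in\R^3,\,r>0}r^{3/q-3/l}\|f\|_{L^l(B_y(r))}.
\]
Directly from \eqref{besov},
\begin{equation}\label{elem}
[f]_{3,y}\le\|f\|_{L^1(B_y(1))},\qquad [f]_{s',y}\le[f]_{s,y}\le C\|f\|_{L^\infty(B_y(1))}\quad(s\le s'),
\end{equation}
and $[f]_{3/q,y}\le C\|f\|_{\Mo^{q,l}(\R^3)}$. Duality with $B^s_{1,1}$ gives $[f]_{s,y}\le C\|f\|_{B^{-s}_{\infty,\infty}}$ for $0<s<3$. A partition of unity at unit scale shows that
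\begin{equation}\label{test}
\Big|\int f\psi\Big|\le C\rho^3\|\psi\|_{C^3}\sup_{|y|\le\rho+1}[f]_{3,y}\qquad\text{for }\rho\ge1,\ \psi\in C_0^\infty(B(\rho)).
\end{equation}

\subsection{Weak solutions and the pressure}

A weak solution of \eqref{SNS} is a divergence-free field $U\in W^{1,2}_{\rm loc}(\R^3)$ that satisfies the first equation when tested against divergence-free fields in $C_0^\infty(\R^3)$. By interior regularity for the Stokes system, $U$ is smooth and \eqref{SNS} holds with a smooth $\Pi$, unique up to a constant; see \cite{NRS,Tsai}.

Replacing $U$ by $a^{-1/2}U(a^{-1/2}\,\cdot)$ changes our hypotheses only by constants depending on $a$. Hence \emph{we assume from now on that $a=1$}. With $\cD=1+y\cdot\nabla$, the system reads
\begin{equation}\label{L}
-\Delta U+\cD U+U\cdot\nabla U+\nabla\Pi=0,\qquad\Div U=0 .
\end{equation}
The operator $\cD$ preserves divergence-free fields, so $-\Delta\Pi=\partial_i\partial_j(U_iU_j)$. Let $B$ be a ball of radius $\rho$, let $\overline\Pi_B$ be the mean of $\Pi$ over $B$, and let $1<m<\infty$. Testing \eqref{L} with Bogovski\u{\i} fields \cite[Chapter III]{Galdi} gives
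\begin{equation}\label{necas}
\|\Pi-\overline\Pi_B\|_{L^m(B)}\le C_m\big(\|\nabla U\|_{L^m(B)}+\|U\|_{L^{2m}(B)}^2+\rho\|\cD U\|_{L^m(B)}\big).
\end{equation}

For a divergence-free field $v$ and a function $Q$, define the energy flux
\[
J(v,Q)=\Big(\frac12|v|^2+Q\Big)v-\frac12\nabla|v|^2 .
\]
It satisfies
\begin{equation}\label{divJ}
\Div J(v,Q)=-|\nabla v|^2-v\cdot(\Delta v-v\cdot\nabla v-\nabla Q).
\end{equation}
In particular, for any normalization of $\Pi$,
\begin{equation}\label{divJU}
\Div J(U,\Pi)=-|\nabla U|^2-U\cdot\cD U .
\end{equation}

The following lemma is a variant of \cite[Lemma 6.1]{ZZ}.

\begin{lemma}\label{sphere}
Let $\rho/3\le r<\rho$. Let $v$ and $Q$ be smooth on $\overline{B(\rho)}$, with $\Div v=0$ and $-\Delta Q=\partial_i\partial_j(v_iv_j)$. Then
\[
\int_r^{(r+\rho)/2}\|Q\|_{L^\infty(\partial B(t))}\,dt\le C\int_{B(\rho)}\Big(|\nabla v|^2+\frac{|v|^2}{\rho^2}\Big)+\frac{C}{(\rho-r)^2}\|Q\|_{L^1(B(\rho))}.
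\]
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$, and put $d=1-r$. Extend $v$ to a divergence-free field $\tilde v\in H^1_0(B(2))$ with $\|\tilde v\|_{H^1}\le C\|v\|_{H^1(B(1))}$; see \cite[Chapter III]{Galdi}. Set $\tilde Q=\cR_i\cR_j(\tilde v_i\tilde v_j)$, so that $-\Delta\tilde Q=\partial_i\tilde v_j\,\partial_j\tilde v_i$. By the div-curl theorem \cite{CLMS}, this function has norm at most $C\|\nabla\tilde v\|_{L^2}^2$ in the Hardy space $\mathcal H^1(\R^3)$. The Riesz transforms are bounded on $\mathcal H^1$, $L^{3/2}$ and $L^3$. Hence
\[
\|\nabla^2\tilde Q\|_{L^1}+\|\nabla\tilde Q\|_{L^{3/2}}+\|\tilde Q\|_{L^3}\le C\|v\|_{H^1(B(1))}^2 .
\]
Since $W^{2,1}(\mathbb S^2)\hookrightarrow L^\infty(\mathbb S^2)$, it follows that $\int_{1/3}^1\|\tilde Q\|_{L^\infty(\partial B(t))}dt\le C\|v\|^2_{H^1(B(1))}$. The difference $Q-\tilde Q$ is harmonic in $B(1)$. The mean value property on balls of radius $d/2$ gives
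\[
|Q-\tilde Q|\le Cd^{-3}\|Q\|_{L^1(B(1))}+Cd^{-1}\|\tilde Q\|_{L^3}\qquad\text{on }B(1-d/2).
\]
Integrating over an interval of length $d/2$ finishes the proof.
\end{proof}

\subsection{Interpolation inequalities}

On a sphere $\Sigma\subset\R^3$, the two-dimensional Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\int_\Sigma|f|^3\le C\int_\Sigma|f|\ \int_\Sigma\big(|f|^2+|\nabla f|^2\big),
\end{equation}
where $C$ depends only on a lower bound for the radius. We also need a local form of the inequality of G\'erard, Meyer and Oru \cite{GMO}, which was applied to \eqref{SNS} in \cite{JWW}. We prove it by Hedberg's argument \cite{Hedberg}, as in \cite[Lemma 2.1]{ZZ}.

\begin{lemma}\label{hed}
Let $0<s\le3$, $m=2+2/s$ and $0<d\le1$. Let $f$ be smooth on $\overline{B_x(r+1)}$, and put $\beta=\sup_{y\in B_x(r)}[f]_{s,y}$. Then
\[
\int_{B_x(r)}|f|^m\le C_s\,\beta^{m-2}d^{-2}\|f\|_{H^1(B_x(r+d))}^2 .
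\]
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Let $f_\varrho$ be the mollification of $f$ at scale $\varrho\le d$ by a fixed kernel supported in $B(1)$. Let $g$ be the Hardy-Littlewood maximal function of $1_{B_x(r+d)}|\nabla f|$. For $y\in B_x(r)$,
\[
|f_\varrho(y)|\le C_0\beta\varrho^{-s},\qquad |f(y)-f_\varrho(y)|\le C\varrho\, g(y).
\]
If $|f(y)|\le2C_0\beta d^{-s}$, then $|f(y)|^m\le C\beta^{2/s}d^{-2}|f(y)|^2$. Otherwise, choose $\varrho<d$ with $|f(y)|=2C_0\beta\varrho^{-s}$. Then $|f(y)|\le C\varrho\,g(y)$, that is, $|f(y)|^m\le C\beta^{2/s}g(y)^2$. Integrate and use the maximal theorem in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first estimate the energy flux by local $L^1$ norms. We then derive the energy bound modulo harmonic gradients and prove the Liouville lemma for the head pressure. The three are combined in the last subsection.

\subsection{The energy flux}

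\begin{lemma}\label{flux}
Let $\Phi$ be a compactly supported Lipschitz function, and let $\Omega$ be a ball containing the closed unit neighborhood of $\supp\Phi$. Let $v$ and $Q$ be smooth on $\overline\Omega$, with $\Div v=0$ and $-\Delta Q=\partial_i\partial_j(v_iv_j)$. Put $J=J(v,Q)$ and $M=\sup_{y\in\supp\Phi}\|v\|_{L^1(B_y(1))}$. Then, for $0<\delta\le1/8$,
\begin{align*}
\Big|\int J\cdot\nabla\Phi\Big|\le\|\nabla\Phi\|_{L^\infty}\Big\{&2\delta\|\Div J\|_{L^1(\Omega)}+C_\delta(1+M)\|v\|_{H^1(\Omega)}^2\\
&+C_\delta M^{1/2}\|v\|_{L^2(\Omega)}^{1/2}\|Q\|_{L^{4/3}(\Omega)}\Big\},
\end{align*}
where $C_\delta$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Enumerate the lattice $\delta\mathbb Z^3$ as $x_1,x_2,\dots$. Let $I$ be the finite set of indices $j$ with $\operatorname{dist}(x_j,\supp\Phi)\le4\delta$. For $j\in I$, put $B_j^*=B_{x_j}(3\delta)$ and $m_j=\|v\|_{L^1(B_j^*)}$. Each $B_j^*$ lies in a unit ball centered in $\supp\Phi$, so $B_j^*\subset\Omega$ and $m_j\le M$.

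By Lemma \ref{sphere} and Chebyshev's inequality, there is $r_j\in(\delta,2\delta)$ such that the sphere $\Sigma_j=\partial B_{x_j}(r_j)$ satisfies
\[
\int_{\Sigma_j}|v|\le C_\delta m_j,\qquad \int_{\Sigma_j}\big(|v|^2+|\nabla v|^2\big)\le C_\delta\|v\|_{H^1(B_j^*)}^2,
\]
\[
\|Q\|_{L^\infty(\Sigma_j)}\le C_\delta\big(\|v\|_{H^1(B_j^*)}^2+\|Q\|_{L^{4/3}(B_j^*)}\big).
\]
Together with \eqref{GN}, this gives
\[
\int_{\Sigma_j}|J|\le C_\delta(1+M)\|v\|^2_{H^1(B_j^*)}+C_\delta m_j\|Q\|_{L^{4/3}(B_j^*)} .
\]
The balls $B_j^*$ have bounded overlap, and $m_j^4\le CM^2\|v\|^2_{L^2(B_j^*)}$. H\"older's inequality therefore yields
\begin{equation}\label{sumJ}
\sum_{j\in I}\int_{\Sigma_j}|J|\le C_\delta(1+M)\|v\|_{H^1(\Omega)}^2+C_\delta M^{1/2}\|v\|_{L^2(\Omega)}^{1/2}\|Q\|_{L^{4/3}(\Omega)} .
\end{equation}

For $j\notin I$, set $r_j=3\delta/2$. The balls $B_{x_j}(r_j)$ cover $\R^3$. Define $\phi(y)=\Phi(x_j)$, where $j$ is the first index with $y\in B_{x_j}(r_j)$. Then
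\[
|\phi-\Phi|\le2\delta\|\nabla\Phi\|_{L^\infty},
\]
and $\phi$ vanishes outside the $2\delta$-neighborhood of $\supp\Phi$. Moreover, $\phi$ is locally constant away from the spheres $\Sigma_j$ with $j\in I$. Since $\Phi$ is continuous, the jumps of $\phi$ across these spheres are at most $4\delta\|\nabla\Phi\|_{L^\infty}$. By the divergence theorem,
\[
\Big|\int\phi\,\Div J\Big|\le4\delta\|\nabla\Phi\|_{L^\infty}\sum_{j\in I}\int_{\Sigma_j}|J| .
\]
The lemma follows from \eqref{sumJ} and the identity
\[
\int J\cdot\nabla\Phi=\int(\phi-\Phi)\Div J-\int\phi\,\Div J .\qedhere
\]
\end{proof}

\subsection{Energy bounds modulo harmonic gradients}

By a \emph{harmonic gradient} we mean the gradient of a harmonic function. If $h$ is one, then $y\cdot h$ is harmonic and
\begin{equation}\label{hg}
\Delta h=0,\qquad \cD h=\nabla(y\cdot h),\qquad h\cdot\nabla h=\tfrac12\nabla|h|^2 .
\end{equation}

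\begin{lemma}\label{proj}
There is a smooth matrix-valued kernel $\mathcal K$ on $\overline{B(2)}\times\R^3$, vanishing for $z$ outside a compact subset of $B(3)$, such that for every $R>0$ the operator
\[
\cP_Rf(y)=R^{-3}\int\mathcal K(y/R,z/R)f(z)\,dz,\qquad y\in B(2R),
\]
has the following properties. For every $f\in L^1_{\rm loc}(B(3R))$, the field $\cP_Rf$ is a harmonic gradient. If $f$ is a harmonic gradient in $B(3R)$, then $\cP_Rf=f$ in $B(2R)$.
\end{lemma}

\begin{proof}
It suffices to take $R=1$. Let $\Gamma(x)=1/(4\pi|x|)$, and let $\chi\in C_0^\infty(B(3))$ equal $1$ on $B(5/2)$. For $x\in B(5/2)$, put
\[
k(x,z)=2\nabla_z\Gamma(x-z)\cdot\nabla\chi(z)+\Gamma(x-z)\Delta\chi(z).
\]
This kernel is harmonic in $x$. If $g$ is harmonic in $B(3)$, then $\chi g=-\Gamma*\Delta(\chi g)$, and an integration by parts gives $g(x)=\int k(x,z)g(z)\,dz$. Define
\[
g_f(x)=\int k(x,z)\,z\cdot f(z)\,dz,\qquad \cP_1f(x)=\int_0^1(\nabla g_f)(tx)\,dt .
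\]
The kernel of $\cP_1$ is of the required kind, and $\cP_1f$ is the gradient of the harmonic function $\int_0^1(g_f(tx)-g_f(0))\,dt/t$. If $f$ is a harmonic gradient, then $g_f=x\cdot f$ and $\nabla g_f=\cD f$. Hence $\cP_1f(x)=\int_0^1\frac{d}{dt}\big(tf(tx)\big)dt=f(x)$.
\end{proof}

Fix $\varphi\in C_0^\infty(B(2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(1)$, and write $\varphi_R=\varphi(\cdot/R)$. We set
\[
v_R=U-\cP_RU,\qquad Y(R)=\frac1R\int\varphi_R|v_R|^2,\qquad Z(R)=\frac1R\int\varphi_R|\nabla v_R|^2,\qquad X=Y+Z .
\]

\begin{prop}\label{diff}
For every $\sigma>0$ there is $\eps_\sigma\in(0,1)$ with the following property. If a solution $U$ of \eqref{L} satisfies \eqref{small} with $0<\eps\le\eps_\sigma$, then there is $R_0\ge2$ such that, for all $R\ge R_0$,
\begin{equation}\label{key}
RY'(R)+Z(R)\le\sigma X(8R)
\end{equation}
and, with an absolute constant $C$,
\begin{equation}\label{hsmall}
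|\cP_RU|+R|\nabla\cP_RU|\le C\eps R\qquad\text{in }B(2R).
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ is absolute. We refer to the two alternatives in \eqref{small} as Case I and Case II. Let $\fm(y)=\|U\|_{L^1(B_y(1))}$ in Case I and $\fm(y)=[U]_{2,y}$ in Case II. Since $\fm$ is locally bounded, we can choose $R_0\ge\max\{2,1/\eps\}$ such that $\sup_{|y|\le R}\fm(y)\le2\eps R$ for $R\ge R_0$. Then \eqref{hsmall} follows from \eqref{elem} and \eqref{test}.

\medskip\noindent\emph{Step 1. The equation at scale $R$.} Fix $R\ge R_0$, so that $R^{-1}\le\eps$. Put
\[
h=\cP_{8R}U,\qquad v=U-h=v_{8R},\qquad E=\|v\|_{H^1(B(8R))}^2\le8R\,X(8R).
\]
By \eqref{hsmall}, $|h|+R|\nabla h|\le C\eps R$ in $B(16R)$. For $|y|\le8R$ we thus have $\|v\|_{L^1(B_y(1))}\le C\eps R$ in Case I and $[v]_{2,y}\le C\eps R$ in Case II. In both cases $[v]_{3,y}\le C\eps R$. Lemma \ref{hed} with $s=3$ and $d=1$ gives
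\[
\|v\|_{L^{8/3}(B(7R))}^2\le C(\eps R)^{1/2}E^{3/4}.
\]
Let $\zeta\in C_0^\infty(B(8R))$ equal $1$ on $B(7R)$, with $|\zeta|+|\nabla\zeta|\le C$. Define
\[
F=\zeta(h\otimes v+v\otimes h),\qquad Q=\cR_i\cR_j(1_{B(7R)}v_iv_j),\qquad Q_1=\cR_i\cR_jF_{ij}.
\]
Then
\begin{equation}\label{QF}
\|Q\|_{L^{4/3}(\R^3)}\le C(\eps R)^{1/2}E^{3/4},\qquad \|F\|_{H^1(\R^3)}+\|Q_1\|_{H^1(\R^3)}\le C\eps RE^{1/2}.
\end{equation}
Put $g=\Pi+y\cdot h+\frac12|h|^2-Q-Q_1$. By \eqref{L} and \eqref{hg},
\begin{equation}\label{veq}
\cD v+\nabla g=\cN:=\Delta v-\Div(v\otimes v+F)-\nabla(Q+Q_1)\qquad\text{in }B(7R).
\end{equation}
All terms are smooth in $B(7R)$. Since $\Div\cN=\Div\cD v=0$, the function $g$ is harmonic there.

\medskip\noindent\emph{Step 2. Testing at scale $R$.} Let
\[
\mu=\min\{\eps R,\ R^{-3/2}E^{1/2}\}.
\]
Call a field $\psi\in C_0^\infty(B(6R))$ \emph{admissible} if $|\nabla^k\psi|\le R^{-k}$ for $0\le k\le3$. We claim that, for admissible $\psi$,
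\begin{equation}\label{weak}
\Big|\int v\cdot\psi\Big|\le CR^3\mu,\qquad \mu\Big|\int\cD v\cdot\psi\Big|\le CE,\qquad \mu\Big|\int\cN\cdot\psi\Big|\le C\eps E .
\end{equation}
The first bound follows from \eqref{test} and the Cauchy-Schwarz inequality. The second follows from $\int\cD v\cdot\psi=-\int v\cdot(2\psi+y\cdot\nabla\psi)$. For the third, we move all derivatives onto $\psi$ and use \eqref{QF}:
\[
\Big|\int\cN\cdot\psi\Big|\le C\Big(R^{-1/2}E^{1/2}+R^{-1/4}(\eps R)^{1/2}E^{3/4}+\eps R^{3/2}E^{1/2}\Big).
\]
Now multiply by $\mu$. Use $\mu\le R^{-3/2}E^{1/2}$ in the first and last terms, and $\mu\le(\eps R)^{1/2}R^{-3/4}E^{1/4}$ in the middle one. This proves \eqref{weak}.

We apply \eqref{weak} to the kernels of $\cP_R$ and $\cP_{2R}$ and to their derivatives. For $0\le k\le3$ we obtain
\begin{equation}\label{Pbounds}
|\nabla^k\cP_Rv|\le CR^{-k}\mu,\qquad \mu|\nabla^k\cP_R\cN|\le C\eps R^{-3-k}E\qquad\text{in }B(2R).
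\end{equation}
Since $\nabla g=\cP_{2R}\nabla g=\cP_{2R}(\cN-\cD v)$ in $B(4R)$, we also obtain
\begin{equation}\label{gbound}
\mu|\nabla g|\le CR^{-3}E\qquad\text{in }B(4R).
\end{equation}

\medskip\noindent\emph{Step 3. The derivative of $Y$.} For $r>0$, let $U^r(x)=rU(rx)$. Then $Y(r)=\int\varphi\,|(1-\cP_1)U^r|^2dx$ and $r\partial_rU^r=\cD U^r$. Differentiating at $r=R$ and scaling back, we find
\[
\frac{R^2}2Y'(R)=\int\varphi_R\,(1-\cP_R)U\cdot(1-\cP_R)\cD U .
\]
The fields $h$, $\cD h$ and $\nabla g$ are harmonic gradients in $B(3R)$, so $1-\cP_R$ annihilates them. By \eqref{veq},
\[
\frac{R^2}2Y'(R)=\int\varphi_R\,(v-\cP_Rv)\cdot(\cN-\cP_R\cN).
\]
By \eqref{weak} and \eqref{Pbounds}, each of the three terms containing $\cP_R$ is at most $C\eps E$ in absolute value. With $J=J(v,Q)$, identity \eqref{divJ} gives
\[
\int\varphi_R\,v\cdot\cN=-\int\varphi_R|\nabla v|^2+\int J\cdot\nabla\varphi_R-\int\varphi_R\,v\cdot(h\cdot\nabla v+v\cdot\nabla h+\nabla Q_1).
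\]
The last integral equals
\[
\int\Big(-\frac12|v|^2\,h\cdot\nabla\varphi_R+\varphi_R\,v\cdot(v\cdot\nabla h)-Q_1\,v\cdot\nabla\varphi_R\Big),
\]
which is at most $C\eps E$ in absolute value. Finally, $v_R=v-\cP_Rv$, so \eqref{Pbounds} gives
\[
RZ(R)\le2\int\varphi_R|\nabla v|^2+CR\mu^2\le2\int\varphi_R|\nabla v|^2+C\eps E .
\]
Altogether,
\begin{equation}\label{almost}
R^2Y'(R)+RZ(R)\le C\eps E+2\Big|\int J\cdot\nabla\varphi_R\Big| .
\end{equation}

\medskip\noindent\emph{Step 4. The flux.} In Case II, Lemma \ref{hed} with $s=2$ gives $\int_{B(7R)}|v|^3\le C\eps RE$. Hence also $\int|Q|^{3/2}\le C\eps RE$, and
\[
\Big|\int J\cdot\nabla\varphi_R\Big|\le CR^{-1}(\eps RE+E)\le C\eps E .
\]

In Case I we use Lemma \ref{flux} with $\Phi=\varphi_R$, $\Omega=B(3R)$ and $M\le C\eps R$. By \eqref{divJ} and \eqref{veq},
\[
\Div J=-|\nabla v|^2-v\cdot(\cD v+\nabla g+\Div F+\nabla Q_1).
\]
In this case $\|v\|_{L^1(\Omega)}\le CR^3\mu$, so \eqref{gbound} gives $\int_\Omega|v||\nabla g|\le CE$. With \eqref{QF}, we conclude that $\|\Div J\|_{L^1(\Omega)}\le CRE$. Therefore
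\[
\Big|\int J\cdot\nabla\varphi_R\Big|\le\frac CR\Big\{\delta RE+C_\delta\,\eps RE+C_\delta(\eps R)^{1/2}E^{1/4}(\eps R)^{1/2}E^{3/4}\Big\}\le(C\delta+C_\delta\eps)E .
\]

In both cases, \eqref{almost} and $E\le8RX(8R)$ yield $RY'(R)+Z(R)\le(C\delta+C_\delta\eps)X(8R)$. Choosing first $\delta$ and then $\eps_\sigma$ small, we obtain \eqref{key}.
\end{proof}

\subsection{The head pressure}

\begin{lemma}\label{head}
Let $U$ solve \eqref{L}, and suppose that $\|U\|_{H^1(B(R))}$ is bounded by a polynomial in $R$. Put $V=y+U$. Assume that
\[
V\cdot y\ge\Big(\frac12-\theta(y)\Big)|y|^2\qquad\text{for large }|y|,
\]
where $\theta\ge0$ and $\|\theta\|_{L^{3/2}(B_y(1))}\to0$ as $|y|\to\infty$. Then $\curl U=0$.
\end{lemma}

\begin{proof}
Let $\cB=\frac12|U|^2+\Pi+y\cdot U$. Equation \eqref{L} can be written as $\nabla\cB=\Delta U+V\times\curl U$. This gives the identity of \cite{NRS,Tsai},
\begin{equation}\label{Beq}
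-\Delta\cB+V\cdot\nabla\cB=-|\curl U|^2 .
\end{equation}

By Sobolev's inequality, $\|U\|_{L^6(B(R))}$ grows at most polynomially. By \eqref{necas}, so does $\|\Pi-\overline\Pi_{B(R)}\|_{L^{3/2}(B(R))}$. This quantity controls $|\overline\Pi_{B(R)}-\overline\Pi_{B(1)}|$, so $\|\Pi\|_{L^{3/2}(B(R))}$ grows at most polynomially as well. Since $\Pi-\cR_i\cR_j(1_{B(2R)}U_iU_j)$ is harmonic in $B(2R)$, the same is true of $\|\Pi\|_{L^3(B(R))}$. Hence there is $n\ge7$ such that
\begin{equation}\label{Bgrowth}
\int_{B(R)}(1+\cB^2)(1+|V|)\le CR^{n}\qquad(R\ge1).
\end{equation}

Let $R_1\ge2n$ be large, let $k=\max_{|y|\le R_1}\cB$, and put $w=(\cB-k)_+$. Then $w$ vanishes on $B(R_1)$. For $L>R_1$, set $\phi=|y|^{-n}\varphi_L$ and $f=w\phi$. Testing \eqref{Beq} with $w\phi^2$ and using $\Div V=3$, we get
\[
\int|\nabla f|^2-\int w^2|\nabla\phi|^2-\frac32\int f^2-\int w^2\phi\,V\cdot\nabla\phi\le0 .
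\]
By \eqref{Bgrowth}, the terms containing $\nabla\varphi_L$ tend to zero as $L\to\infty$. Thus
\[
\int|\nabla f|^2+\Big(\frac n2-\frac32-\frac{2n^2}{R_1^2}\Big)\int f^2\le n\int\theta f^2+o(1).
\]
The bracket is at least $1$. H\"older's and Sobolev's inequalities on unit balls give
\[
n\int\theta f^2\le Cn\sup_{|y|\ge R_1-1}\|\theta\|_{L^{3/2}(B_y(1))}\,\|f\|_{H^1(\R^3)}^2\le\frac12\|f\|_{H^1(\R^3)}^2,
\]
provided $R_1$ is large enough. Letting $L\to\infty$, we find $w=0$. So $\cB$ attains its supremum over $\R^3$, and it is constant by the strong maximum principle. Now \eqref{Beq} gives $\curl U=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
Put $\tau=8^{-N-2}$ and $\sigma=\tau/(2\sqrt8)$, and let $\eps\le\eps_\sigma$. With $R_0$ from Proposition \ref{diff}, define
\[
G(R)=\int_{R_0}^RX(r)\,r^{-3/2}dr .
\]
Multiply \eqref{key} by $r^{-3/2}$ and integrate by parts over $(R_0,R)$. The boundary term at $R$ is non-negative, so
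\[
\tfrac12G(R)\le R_0^{-1/2}Y(R_0)+\sqrt8\,\sigma\,G(8R).
\]
In other words, $G(R)\le C_0+\tau G(8R)$ for $R\ge R_0$, with $C_0$ independent of $R$. Iterating,
\begin{equation}\label{iter}
G(R)\le2C_0+\tau^jG(8^jR)\qquad(j\ge1).
\end{equation}

The operator $1-\cP_r$ annihilates constants. Poincar\'e's inequality therefore gives $X(r)\le CrD(3r)$ for $r\ge1$, and so $G(R)\le CR^{1/2}D(3R)$. By hypothesis, there are $R_k\to\infty$ with $G(R_k)\le CR_k^{N+1}$. Fix $R\ge R_0$, and choose $j=j(k)$ with $8^jR\le R_k<8^{j+1}R$. Then
\[
\tau^jG(8^jR)\le C\tau^j(8^{j+1}R)^{N+1}\to0\qquad\text{as }k\to\infty .
\]
By \eqref{iter}, $G$ is bounded.

Consequently, for all large $j$ there is $\rho_j\in[4^j,2\cdot4^j]$ with $X(\rho_j)\le C\rho_j^{1/2}$. Writing $h_j=\cP_{\rho_j}U$, we have
\begin{equation}\label{vj}
\|U-h_j\|_{H^1(B(\rho_j))}\le C\rho_j^{3/4}.
\end{equation}
The field $h_{j+1}-h_j$ is harmonic in $B(\rho_j)$, and its $L^2$ norm there is at most $C\rho_j^{3/4}$. Hence $|h_{j+1}-h_j|\le C\rho_j^{-3/4}$ in $B(\rho_j/2)$. It follows that $h_j$ converges locally uniformly to a harmonic gradient $h_\infty$ on $\R^3$, and
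\begin{equation}\label{hj}
|h_\infty-h_j|\le C\rho_j^{-3/4}\qquad\text{in }B(\rho_j/2).
\end{equation}
By \eqref{hsmall} and \eqref{hj}, $h_\infty$ grows at most linearly. Thus $h_\infty=Ay+b$ with $A$ symmetric and trace-free, and $|A|\le C_*\eps$ for an absolute constant $C_*$. We now also require $C_*\eps\le1/4$.

Put $v=U-Ay-b$. From \eqref{vj}, \eqref{hj} and the interior gradient estimate for harmonic functions,
\begin{equation}\label{vinf}
\|v\|_{H^1(B(R))}\le CR^{3/4}\qquad(R\ge1).
\end{equation}
For large $|y|$ we have $(y+U)\cdot y\ge(\frac12-\theta)|y|^2$ with $\theta=|v|/|y|$, and \eqref{vinf} gives $\|\theta\|_{L^{3/2}(B_y(1))}\le C|y|^{-1/4}$. By Lemma \ref{head}, $\curl U=0$. Hence $v$ is curl-free and divergence-free, and therefore harmonic. The mean value property and \eqref{vinf} force $v=0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}

It remains to control the growth of $D(R)$. We do this on each unit ball separately, through a Caccioppoli type inequality. For \eqref{SNS} with data in $L^p$, $p$ close to $1$, inequalities of this kind were first obtained in \cite{ZZ} on large balls. Here we truncate the velocity, which also covers logarithmic classes.

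\subsection{An interior estimate}

\begin{prop}\label{int}
Let $U$ solve \eqref{L}, let $y_0\in\R^3$, and put $\mathcal E_0=1+\|U\|^2_{H^1(B_{y_0}(1/2))}$. The following estimates hold, with $C$ and $n$ depending only on $p$, $\alpha$ or $s$, respectively.
\begin{enumerate}[(1)]
\item For $1<p<\infty$, \ $\mathcal E_0\le C\big(2+|y_0|+\|U\|_{L^p(B_{y_0}(1))}\big)^n$.
\item For $\alpha>1$, \ $\displaystyle\log\mathcal E_0\le C\log(2+|y_0|)+C\Big(\int_{B_{y_0}(1)}|U|\log^\alpha(e+|U|)\Big)^{1/(\alpha-1)}$.
\item For $0<s<2$, \ $\mathcal E_0\le C\big(2+|y_0|+\sup_{y\in B_{y_0}(1)}[U]_{s,y}\big)^n$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, $B_t=B_{y_0}(t)$, $\Sigma_t=\partial B_t$ and $\mathcal E(t)=1+\|U\|_{H^1(B_t)}^2$. Let $1/2\le r<\rho\le1$, and write $d=\rho-r$ and $\mathcal E=\mathcal E(\rho)$. By \eqref{divJU}, for $r<t<\rho$ and any normalization of $\Pi$,
\begin{equation}\label{en}
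\mathcal E(r)\le1+\int_{B_t}\big(|U|^2+|U||\cD U|\big)+\int_{\Sigma_t}|J|,\qquad J=J(U,\Pi).
\end{equation}

\medskip\noindent\emph{Step 1. A Caccioppoli type inequality.} Let $\Theta=2+|y_0|+\|U\|_{L^1(B_1)}$. For $K\ge1$, put
\[
T=\int_{(B_\rho\setminus B_r)\cap\{|U|>K\}}|U|\le\Theta .
\]
We claim that
\begin{equation}\label{cacc}
\mathcal E(r)\le\frac{CT}{d^2}\,\mathcal E(\rho)+\frac{CK\Theta^2}{d^4}\,\mathcal E(\rho)^{7/8}.
\end{equation}
Normalize $\Pi$ to have mean zero on $B_\rho$. Interpolating between $L^1$ and $L^6$ and using \eqref{necas}, we get
\[
\|U\|^2_{L^{8/3}(B_\rho)}\le C\Theta^{1/2}\mathcal E^{3/4},\qquad\|\Pi\|_{L^{4/3}(B_\rho)}\le C\Theta\,\mathcal E^{3/4}.
\]
Consequently,
\[
\int_{B_\rho}\big(|U|^2+|\Pi|+|U||\nabla U|+|U||\cD U|\big)\le C\Theta^2\mathcal E^{7/8}.
\]
By Lemma \ref{sphere} and Chebyshev's inequality, there is $t\in(r,r+d/2)$ such that
\[
\int_{\Sigma_t\cap\{|U|>K\}}|U|\le\frac{CT}d,\qquad\int_{\Sigma_t}\big(|U|^2+|\Pi|+|U||\nabla U|\big)\le\frac{C\Theta^2}{d}\,\mathcal E^{7/8},
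\]
\[
\int_{\Sigma_t}\big(|U|^2+|\nabla U|^2\big)+\|\Pi\|_{L^\infty(\Sigma_t)}\le\frac{C\mathcal E}{d}+\frac{C\Theta}{d^3}\,\mathcal E^{3/4}.
\]
Pointwise, we have
\[
|J|\le4(|U|-K)_+^3+|\Pi||U|1_{\{|U|>K\}}+K\big(|U|^2+|\Pi|\big)+|U||\nabla U| .
\]
Applying \eqref{GN} to $(|U|-K)_+$, we obtain
\[
\int_{\Sigma_t}|J|\le\frac{CT}d\Big(\frac{\mathcal E}d+\frac{\Theta}{d^3}\,\mathcal E^{3/4}\Big)+\frac{CK\Theta^2}{d}\,\mathcal E^{7/8}.
\]
Together with \eqref{en}, this proves \eqref{cacc}.

\medskip\noindent\emph{Step 2. Proof of (1) and (2).} The function $\mathcal E(t)$ is continuous and non-decreasing. Hence there are radii $1/2=r_0<r_1<\dots<r_{k+1}=1$ such that
\[
\mathcal E_j:=\mathcal E(r_j)=2^j\mathcal E_0\quad(0\le j\le k),\qquad\mathcal E(1)\le2\mathcal E_k .
\]
Put $d_j=r_{j+1}-r_j$. Apply \eqref{cacc} with $r=r_j$, $\rho=r_{j+1}$ and $K=K_j=\mathcal E_j^{1/16}$, and call $T_j$ the corresponding value of $T$. Since $\mathcal E(r_{j+1})\le2\mathcal E_j$, we get
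\[
1\le CT_jd_j^{-2}+C\Theta^2d_j^{-4}\mathcal E_j^{-1/16},\qquad\text{and hence}\qquad d_j\le CT_j^{1/2}+C\Theta^{1/2}\mathcal E_j^{-1/64}.
\]
Summing over $j$ gives
\begin{equation}\label{sumd}
\frac12\le C\sum_{j=0}^kT_j^{1/2}+C\Theta^{1/2}\mathcal E_0^{-1/64}.
\end{equation}

For (1), we have $T_j\le K_j^{1-p}\|U\|_{L^p(B_1)}^p$. The sum in \eqref{sumd} is therefore at most $C\|U\|_{L^p(B_1)}^{p/2}\mathcal E_0^{-(p-1)/32}$, and (1) follows.

For (2), let $M$ be the integral in the statement. We may assume $\log\mathcal E_0\ge1$. The annuli are disjoint, so $\sum_jT_j\log^\alpha K_j\le M$. By the Cauchy-Schwarz inequality,
\[
\sum_{j=0}^kT_j^{1/2}\le CM^{1/2}\Big(\sum_{j\ge0}(\log\mathcal E_0+j\log2)^{-\alpha}\Big)^{1/2}\le CM^{1/2}(\log\mathcal E_0)^{(1-\alpha)/2}.
\]
Thus \eqref{sumd} gives $\log\mathcal E_0\le CM^{1/(\alpha-1)}+C\log\Theta$. Since $\Theta\le2+|y_0|+M$, this proves (2).

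\medskip\noindent\emph{Step 3. Proof of (3).} Now let $\Theta=2+|y_0|+\sup_{y\in B_1}[U]_{s,y}$ and $m=2+2/s>3$. Write $B'=B_{r+d/2}$, and normalize $\Pi$ to have mean zero on $B'$. Lemma \ref{hed} and \eqref{necas} give
\[
\|U\|_{L^3(B')}\le C\Theta d^{-1}\mathcal E^{1/m},\qquad\|\Pi\|_{L^{3/2}(B')}\le C\Theta\,\mathcal E^{1/2}+C\Theta^2d^{-2}\mathcal E^{2/m}.
\]
Averaging \eqref{en} over $t\in(r,r+d/2)$, we find
\[
\mathcal E(r)\le C\Theta^3d^{-4}\mathcal E(\rho)^\gamma,\qquad\gamma=\max\Big\{\frac3m,\ \frac12+\frac1m\Big\}<1 .
\]
For the radii of Step 2, this gives $d_j\le C\Theta^{3/4}\mathcal E_j^{-(1-\gamma)/4}$. Summing over $j$ proves (3).
\end{proof}

\begin{remark}
The proof applies equally to the stationary Navier-Stokes equations, that is, to $a=0$. For these equations there is no analogous bound in terms of the $L^1$ norm. Indeed, Landau's solutions \cite{Landau} are given in spherical coordinates by
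\[
u_r=\frac2r\Big(\frac{\kappa^2-1}{(\kappa-\cos\theta)^2}-1\Big),\qquad u_\theta=-\frac{2\sin\theta}{r(\kappa-\cos\theta)},\qquad\kappa>1 .
\]
Take $y_0=(0,0,2)$. As $\kappa\downarrow1$, these solutions stay bounded in $L^1(B_{y_0}(1))$, while their norms in $L^2(B_{y_0}(1/2))$ tend to infinity.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Suppose that $\limsup_{|y|\to\infty}\fm(y)/|y|\le\eps_0$. Cover $B(R)$ by $CR^3$ balls of radius $1/2$ and apply Proposition \ref{int}, part (1) or (3). This gives $D(R)\le CR^{n+3}$ for $R\ge1$, where $n$ depends only on $p$ or $s$. By H\"older's inequality or \eqref{elem}, condition \eqref{small} holds with $\eps$ a fixed multiple of $\eps_0$. If $\eps_0$ is small enough, Theorem \ref{T2} with $N=n+3$ yields $U=Ay+b$. This is the second assertion.

Testing $U=Ay+b$ against an even function $\psi(\cdot-y)$ with non-zero integral, we see that $|Ay+b|\le C\fm(y)$. Hence $\fm(y)=o(|y|)$ implies $A=0$, which is the first assertion.
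\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
(1) Suppose that $U$ is not constant, and put $\mathcal E(R)=1+\|U\|_{H^1(B(R))}^2$. The first alternative in \eqref{small} holds for every $\eps>0$, and it excludes $U=Ay+b$ with $A\neq0$. By Theorem \ref{T2},
\begin{equation}\label{super}
R^{-N}D(R)\to\infty\quad\text{as }R\to\infty,\qquad\text{for every }N .
\end{equation}

Let $\ell=\Lambda R^\vartheta$, with $\Lambda\ge1$ to be fixed, and let $\rho=R+\ell+2$. For large $R$ we have $\rho\le2R$ and $\|U\|_{L^1(B(\rho))}\le CR^4$. Normalize $\Pi$ to have mean zero on $B(\rho)$. In what follows, $n$ denotes an absolute exponent that may increase from line to line. Interpolation between $L^1$ and $L^6$, together with \eqref{necas}, gives
\begin{equation}\label{low}
\|U\|_{L^2(B(\rho))}^2+\|\Pi\|_{L^{4/3}(B(\rho))}\le CR^n\mathcal E(\rho)^{3/4},\qquad\int_{B(\rho)}|U||\cD U|\le CR^n\mathcal E(\rho)^{7/8}.
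\end{equation}
Let $\Phi$ be the radial function that equals $1$ on $B(R)$, vanishes outside $B(R+\ell)$, and is linear in $|y|$ in between. With $J=J(U,\Pi)$, identity \eqref{divJU} gives
\[
D(R)\le\int_{B(\rho)}|U||\cD U|+\Big|\int J\cdot\nabla\Phi\Big| .
\]
Apply Lemma \ref{flux} with $\delta=1/8$, $\Omega=B(\rho)$ and $M\le CR^\vartheta$. By \eqref{low},
\[
\mathcal E(R)\le\frac{C_1}{\Lambda}\,\mathcal E(\rho)+CR^n\mathcal E(\rho)^{15/16},
\]
where $C_1$ does not depend on $R$ or $\Lambda$. Fix $\Lambda\ge4C_1$. By \eqref{super}, the last term is at most $\mathcal E(\rho)/4$ for large $R$. Therefore
\[
\mathcal E(R+\Lambda R^\vartheta+2)\ge2\,\mathcal E(R)\qquad\text{for all large }R .
\]
Between $R/2$ and $R$, this inequality can be applied at least $cR^{1-\vartheta}$ times. Hence $\mathcal E(R)\ge\exp(cR^{1-\vartheta})$ for large $R$, with a new constant $c>0$. By \eqref{low} and \eqref{super}, $D(R)\ge\mathcal E(R)/2$ for large $R$. This proves (1).

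(2) The hypothesis of (1) holds. By Proposition \ref{int}(2) and a covering argument,
\[
\log(2+D(R))\le C\log R+CR^{\vartheta/(\alpha-1)}\qquad(R\ge2).
\]
The condition $\vartheta<1-1/\alpha$ is equivalent to $\vartheta/(\alpha-1)<1-\vartheta$. So the right-hand side is $o(R^{1-\vartheta})$, and $U$ is constant by (1).
\end{proof}

\end{document}
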